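\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\dl}{\partial}
\newcommand{\met}[2]{\langle#1,#2\rangle}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ff}{\mathbf{f}}

\begin{document}

\title[The standard complex via contractions]{The standard complex of a
Courant-Dorfman algebra via contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Roytenberg's theorem that the
standard complex of a Courant-Dorfman algebra is a differential graded
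algebra, functorial under strict morphisms. The ring, the module and
the pairing are arbitrary. The point is that a multilinear function is
a cochain as soon as its contractions are, provided it satisfies one
relation and, in degrees one and two, one further condition. We read
off two commutators from the formula for the differential; an
induction on the degree then replaces the long verification on which
the theorem originally rested.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Historical background}
Courant algebroids were defined by Liu, Weinstein and Xu \cite{LWX},
following the work of Courant \cite{Cou} and Dorfman \cite{Dor} on
Dirac structures. Their standard complex first appeared as the algebra
of functions on a graded symplectic manifold, with a Hamiltonian
differential \cite{Roy02}. In \cite{Roy}, Roytenberg replaced the
manifold by a commutative algebra $\R$ and the vector bundle by an
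$\R$-module $\E$ with a possibly degenerate pairing. For the resulting
\emph{Courant-Dorfman algebras} he wrote down an algebra of cochains
$\C(\E,\R)$ and an explicit operator $d$. His main theorem
\cite[Theorem 4.10]{Roy} says that this construction is a functor to
differential graded algebras.

The substance of the theorem lies in three assertions: $d$ takes
cochains to cochains, $d$ is a derivation, and $d^2=0$. In general no
Poisson bracket is available to produce $d$, and $\C(\E,\R)$ need not
be generated in low degrees. The assertions are therefore attributed
in \cite{Roy} to a direct calculation, which is described there as
extremely tedious and is displayed only in low degrees.

\subsection{The aim and content of this paper}
We prove the theorem (Theorem \ref{thm:main} below) in full and
without that calculation. We also prove the accompanying statement
that $d$ is a derivation of $\C(\E,\R)$ for every \emph{almost}
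Courant-Dorfman algebra. No result of \cite{Roy} is used, and its
standing assumption that $2$ is invertible is not needed.

A cochain has arguments of two kinds, from $\E$ and from $\R$, so
there are two kinds of contraction, $\iota_e$ and $\iota_f$. Splitting
off one argument in the formula for $d$ gives
\[
\iota_ed+d\iota_e=L_e,\qquad \iota_fd-d\iota_f=\iota_{\dl f},
\]
where $L_e$ is the natural action of $e$ on multilinear functions.
These identities can be checked before $d$ is known to preserve
cochains. We combine them with two elementary lemmas. Lemma
\ref{lem:rec} recognizes a cochain from its contractions, and yields
the first assertion. Lemma \ref{lem:van} says that an operator of
positive degree commuting with all contractions is zero, and yields
the other two. At no point do we expand $d^2\omega$ or $d(\omega\eta)$,
or examine how the formula for $d$ behaves when a general argument is
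multiplied by an element of $\R$.

\subsection{On relation with other work}
The definitions and explicit formulas below are Roytenberg's. So are
the two contractions and their Cartan relations, which he states
after the theorem \cite[\S4.6]{Roy}; we establish the relations first
and deduce the theorem from them. Proving $d^2=0$ by induction through
Cartan's formulas is a classical device, used by Chevalley and
Eilenberg \cite{CE} for Lie algebras and by Loday and Pirashvili
\cite{LP} for Leibniz algebras. For the shuffle product and Cartan
calculus on Leibniz cochains, see also \cite{GKP}.

Closest in method is the work of Keller and Waldmann \cite{KW}. They
build a Poisson algebra of cochains by recursion on contractions,
prove its properties by induction on the degree, and obtain $d$ as an
inner derivation. They require $\E$ to be finitely generated and
projective, with a full and strongly non-degenerate pairing. For
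smooth Courant algebroids, Cueca and Mehta \cite{CM} derive the
formula for $d$ from the Cartan relations, the existence of $d$ being
supplied by \cite{Roy02}. Without non-degeneracy, the arguments known
to us are direct calculations. Cai \cite{Cai} treats a variant of the
standard complex by splitting $d$ into three parts and $d^2$ into six,
and records the outcome of the calculation for each part. Cai and Liu
\cite{CL} check the Leibniz rule for the analogous complex of a
Leibniz algebra by rearranging sums over shuffles. What we add is the
observation that induction on contractions, applied directly to $d$
and to the conditions defining a cochain, needs neither a Poisson
bracket nor any hypothesis on the pairing.

\subsection{Organization of the paper}
Section \ref{sec:def} recalls the axioms. Section \ref{sec:shuffle}
sets up an ambient algebra of multilinear functions, on which all our
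operators are visibly well defined. The theorem is proved in Section
\ref{sec:complex}, and Section \ref{sec:concl} contains some closing
remarks.

\section{Definition and basic properties}\label{sec:def}

\subsection{Conventions and notation}
Throughout, $\KK$ is a commutative ring and $\R$ a commutative
$\KK$-algebra, both unital. Linearity is over $\KK$ unless stated
otherwise. An \emph{operator} is a homogeneous linear endomorphism of
a graded module, and $\{D,D'\}=DD'-(-1)^{|D||D'|}D'D$. Operators
\emph{commute} if this graded commutator vanishes. We shall use the
Jacobi identity
\[
\{D,\{D',D''\}\}=\{\{D,D'\},D''\}+(-1)^{|D||D'|}\{D',\{D,D''\}\}.
\]
The letters $a,b,e$ stand for elements of an $\R$-module $\E$, and
$f,g$ for elements of $\R$. The letter $x$ ranges over the disjoint
union $\E\sqcup\R$, with $|e|=1$ and $|f|=2$.

\subsection{Courant-Dorfman algebras}
A \emph{metric $\R$-module} is an $\R$-module $\E$ with a symmetric
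$\R$-bilinear form $\met{\cdot}{\cdot}$ taking values in $\R$.

\begin{defn}[\cite{Roy}]
Let $\E$ be a metric $\R$-module with a derivation $\dl:\R\to\E$ and a
bilinear bracket $[\cdot,\cdot]:\E\times\E\to\E$. Let $\rho(e)$ be the
derivation $f\mapsto\met{e}{\dl f}$ of $\R$. We call $(\R,\E)$ an
\emph{almost Courant-Dorfman algebra} if
\begin{enumerate}
\item $[e,fa]=f[e,a]+(\rho(e)f)a$,
\item $\rho(e)\met{a}{b}=\met{[e,a]}{b}+\met{a}{[e,b]}$,
\item $[a,b]+[b,a]=\dl\met{a}{b}$,
\end{enumerate}
and a \emph{Courant-Dorfman algebra} if, in addition,
\begin{enumerate}
\setcounter{enumi}{3}
\item $[a,[b,e]]=[[a,b],e]+[b,[a,e]]$,
\item $[\dl f,e]=0$,
\item $\met{\dl f}{\dl g}=0$.
\end{enumerate}
A \emph{strict morphism} is an $\R$-linear map $s:\E\to\E'$ which
preserves the pairing and the bracket and satisfies $s\dl=\dl'$.
\end{defn}

To treat both kinds of elements at once, put $e\cdot a=[e,a]$ and
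$e\cdot f=\rho(e)f$.

\begin{prop}
In a Courant-Dorfman algebra,
\begin{align}
(\dl f)\cdot x&=0,\label{eq:I1}\\
e\cdot\dl f&=\dl(e\cdot f),\label{eq:I2}\\
a\cdot(b\cdot x)-b\cdot(a\cdot x)&=[a,b]\cdot x.\label{eq:I3}
\end{align}
\end{prop}

\begin{proof}
Equation \eqref{eq:I1} restates (5) and (6), and \eqref{eq:I2} follows
from (3) and (5). For $x\in\E$, equation \eqref{eq:I3} is (4). For
$x=f$, axiom (2) and \eqref{eq:I2} give
\[
a\cdot(b\cdot f)=\met{[a,b]}{\dl f}+\met{b}{[a,\dl f]}
=[a,b]\cdot f+b\cdot(a\cdot f).\qedhere
\]
\end{proof}

\section{A preliminary construction: the shuffle algebra and its
contractions}\label{sec:shuffle}

For $p\ge0$, let $\B^p$ be the module of $\R$-valued functions
\[
\omega(\ee;\ff)=\omega(e_1,\dots,e_n;f_1,\dots,f_k),\qquad n+2k=p,
\]
which, for each such pair $(n,k)$, are multilinear in all arguments
and symmetric in the $f$'s. Thus $\B^0=\R$. We put $\B^p=0$ for $p<0$,
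and let $\omega\in\B^p$ vanish on lists with $n+2k\ne p$.

The product on $\B=\bigoplus_p\B^p$ is
\begin{equation}\label{eq:prod}
(\omega\eta)(\ee;\ff)=\sum\varepsilon(I,J)\,
\omega(\ee_I;\ff_P)\,\eta(\ee_J;\ff_Q).
\end{equation}
The sum is over all ordered decompositions $\{1,\dots,n\}=I\sqcup J$
and $\{1,\dots,k\}=P\sqcup Q$. Sublists keep their original order, and
$\varepsilon(I,J)$ is the sign of the permutation listing $I$ first
and then $J$. The product is associative, since either bracketing of a
triple product gives the corresponding sum over decompositions into
three parts. It is graded commutative, since
$\varepsilon(J,I)=(-1)^{|I||J|}\varepsilon(I,J)$ and, in a non-zero
term, $|I|$ and $|J|$ have the parities of $\deg\omega$ and $\deg\eta$.

The \emph{contractions} $\iota_x$, of degree $-|x|$, are defined by
\[
(\iota_e\omega)(\ee;\ff)=\omega(e,\ee;\ff),\qquad
(\iota_f\omega)(\ee;\ff)=\omega(\ee;f,\ff).
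\]
They are graded derivations of $\B$. To see this, sort the terms of
\eqref{eq:prod} according to which factor receives the new argument;
to reach the second factor, $e$ must pass the arguments indexed by
$I$, which gives the sign $(-1)^{\deg\omega}$.

\section{The standard complex}\label{sec:complex}

\subsection{The algebra of cochains}
Let $\E$ be a metric $\R$-module.

\begin{defn}
An element $\omega\in\B^p$ is a \emph{cochain} if
\begin{itemize}
\item[(C1)] it is a derivation in each argument from $\R$;
\item[(C2)] it is $\R$-linear in the last argument from $\E$;
\item[(C3)] for any two adjacent arguments $a,b$ from $\E$,
\[
\omega(\dots,a,b,\dots;\ff)+\omega(\dots,b,a,\dots;\ff)
=-\omega(\dots,\widehat a,\widehat b,\dots;\met{a}{b},\ff).
\]
\end{itemize}
The cochains form a graded $\R$-submodule $\C=\C(\E,\R)$ of $\B$, with
$\C^0=\R$.
\end{defn}

\begin{rem}
This is the module of \cite[\S4.1]{Roy}, and \eqref{eq:prod} is the
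product used there. The component called $\omega_k$ in \cite{Roy} is
the restriction of $\omega$ to lists with $k$ arguments from $\R$. It
is presented there as an $\R$-multilinear function of $k$ K\"ahler
differentials. Evaluation on exact differentials, which generate all
the others over $\R$, identifies the two descriptions.
\end{rem}

Consider the following derivation of $\B$, of degree $-2$:
\[
K_{a,b}=\{\iota_a,\iota_b\}+\iota_{\met{a}{b}}.
\]

\begin{lem}\label{lem:rec}
An element $\omega\in\B^p$ is a cochain if and only if
\begin{itemize}
\item[(a)] $\iota_x\omega$ is a cochain for every $x$;
\item[(b)] $K_{a,b}\,\omega=0$ for all $a,b$;
\item[(c)] when $p=1$, the map $e\mapsto\omega(e)$ is $\R$-linear;
when $p=2$, the map $f\mapsto\omega(\,;f)$ is a derivation.
\end{itemize}
\end{lem}

\begin{proof}
Conditions (a)--(c) consist of instances of (C1)--(C3), so they are
necessary. Conversely, assume them. Condition (C3) for the first two
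positions is (b); for later positions it is (C3) for
$\iota_{e_1}\omega$. An instance of (C1) or (C2) concerns a single
argument. If that is the only argument of $\omega$, the instance is
(c). Otherwise one of the remaining arguments is $e_1$ or belongs to
$\R$. Calling it $x$, we are left with an instance of (C1) or (C2) for
$\iota_x\omega$.
\end{proof}

\begin{lem}\label{lem:van}
Let $D$ be an operator on $\C$ commuting with all contractions. If
$|D|>0$, or if $|D|=0$ and $D$ vanishes on $\R$, then $D=0$.
\end{lem}

\begin{proof}
We show that $D\omega=0$ by induction on $\deg\omega$. By hypothesis
we may assume that $D\omega$ has positive degree. Then each value of
$D\omega$ is a value of some $\iota_xD\omega=\pm D\iota_x\omega$, and
this vanishes by induction.
\end{proof}

\begin{prop}\label{prop:alg}
$\C$ is a subalgebra of $\B$.
\end{prop}

\begin{proof}
Let $\omega\in\C^p$ and $\eta\in\C^q$. We apply Lemma \ref{lem:rec} to
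$\omega\eta$, by induction on $p+q$. Conditions (a) and (b) hold
because $\iota_x$ and $K_{a,b}$ are derivations. In (c), either one
factor lies in $\R$, and there is nothing to prove, or $p=q=1$, and
then $(\omega\eta)(\,;f)=0$.
\end{proof}

\subsection{The Cartan formulas}
From now on $(\R,\E)$ is an almost Courant-Dorfman algebra. Write
$\ff^\mu$ for the list $\ff$ with $f_\mu$ deleted. Roytenberg's formula
\begin{equation}\label{eq:d}
\begin{split}
(d\omega)(\ee;\ff)={}&\sum_\mu\omega(\dl f_\mu,\ee;\ff^\mu)
+\sum_i(-1)^{i-1}\rho(e_i)\,\omega(\dots,\widehat{e_i},\dots;\ff)\\
&+\sum_{i<j}(-1)^i\,
\omega(\dots,\widehat{e_i},\dots,e_{j-1},[e_i,e_j],e_{j+1},\dots;\ff)
\end{split}
\end{equation}
defines an operator of degree $1$ on $\B$. We also define an operator
of degree $0$ on $\B$ by
\begin{equation}\label{eq:L}
\begin{split}
(L_e\omega)(\ee;\ff)=e\cdot\omega(\ee;\ff)
&-\sum_j\omega(\dots,e\cdot e_j,\dots;\ff)\\
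&-\sum_\mu\omega(\ee;e\cdot f_\mu,\ff^\mu).
\end{split}
\end{equation}
It is a derivation of $\B$, because $\rho(e)$ is a derivation of $\R$
and each argument occurs in exactly one factor of each term of
\eqref{eq:prod}.

\begin{prop}
The following relations hold:
\begin{align}
\{L_e,\iota_x\}&=\iota_{e\cdot x}&&\text{on $\B$,}\label{eq:Li}\\
\{\iota_f,d\}&=\iota_{\dl f}&&\text{on $\B$,}\label{eq:fd}\\
\{\iota_e,d\}\omega&=L_e\omega&&\text{for $\omega\in\C$.}\label{eq:ed}
\end{align}
\end{prop}

\begin{proof}
In formula \eqref{eq:L} for $\iota_xL_e\omega$, the term in which $e$
acts on $x$ is $-\iota_{e\cdot x}\omega$, and the other terms make up
$L_e\iota_x\omega$. This is \eqref{eq:Li}. In formula \eqref{eq:d} for
$\iota_fd\omega$, the term in which $\dl$ is applied to the argument
$f$ is $\iota_{\dl f}\omega$, and the other terms make up
$d\iota_f\omega$. This is \eqref{eq:fd}.

Finally, apply \eqref{eq:d} to the list $(e,\ee;\ff)$. The terms with
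$i>1$ in the last two sums cancel the last two sums for
$(d\iota_e\omega)(\ee;\ff)$, since the index $i$ is shifted by one.
What remains is
\[
\begin{split}
(\{\iota_e,d\}\omega)(\ee;\ff)={}&e\cdot\omega(\ee;\ff)
-\sum_j\omega(\dots,e\cdot e_j,\dots;\ff)\\
&+\sum_\mu\bigl(\omega(\dl f_\mu,e,\ee;\ff^\mu)
+\omega(e,\dl f_\mu,\ee;\ff^\mu)\bigr).
\end{split}
\]
By (C3), the $\mu$-th term of the last sum equals
$-\omega(\ee;e\cdot f_\mu,\ff^\mu)$. This gives \eqref{eq:ed}.
\end{proof}

\subsection{The differential}

\begin{prop}\label{prop:closed}
The operators $L_e$ and $d$ preserve $\C$.
\end{prop}

\begin{proof}
Let $\omega\in\C^p$. We check the conditions of Lemma \ref{lem:rec} by
induction on $p$, treating $L_e$ first.

(a) By \eqref{eq:Li},
$\iota_xL_e\omega=L_e\iota_x\omega-\iota_{e\cdot x}\omega$, which lies
in $\C$ by induction.

(b) By \eqref{eq:Li} and axiom (2),
$\{L_e,K_{a,b}\}=K_{[e,a],b}+K_{a,[e,b]}$. Every $K$ annihilates
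$\omega$, so $K_{a,b}L_e\omega=0$.

(c) For $p=1$, the map $a\mapsto\rho(e)\omega(a)-\omega([e,a])$ is
$\R$-linear by axiom (1). For $p=2$, the map
$f\mapsto(L_e\omega)(\,;f)$ is the commutator of the derivations
$\rho(e)$ and $\omega(\,;\cdot)$ of $\R$.

We turn to $d$.

(a) By \eqref{eq:ed} and \eqref{eq:fd},
$\iota_ed\omega=L_e\omega-d\iota_e\omega$ and
$\iota_fd\omega=\iota_{\dl f}\omega+d\iota_f\omega$. Both lie in $\C$,
by the first part and induction.

(b) Applying \eqref{eq:ed} to the cochains $\omega$ and
$\iota_b\omega$, we get
\[
\iota_a\iota_bd\omega
=\iota_aL_b\omega-L_a\iota_b\omega+d\iota_a\iota_b\omega.
\]
Add to this the same equation with $a$ and $b$ exchanged, and also
\eqref{eq:fd} with $f=\met{a}{b}$. By \eqref{eq:Li}, the result is
\[
K_{a,b}\,d\omega=dK_{a,b}\,\omega
+\iota_{\dl\met{a}{b}-[a,b]-[b,a]}\,\omega.
\]
The first term vanishes because $\omega\in\C$, and the second by axiom
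(3).

(c) For $p=0$, the map $(d\omega)(e)=\met{e}{\dl\omega}$ is
$\R$-linear in $e$. For $p=1$, the map
$(d\omega)(\,;f)=\omega(\dl f)$ is a derivation in $f$, since $\omega$
is $\R$-linear.
\end{proof}

All our operators may now be restricted to $\C$. Put
$D_x=\{\iota_x,d\}$. On $\C$ we have
\[
D_e=L_e,\qquad D_f=\iota_{\dl f},
\]
and both of these are derivations.

\begin{prop}\label{prop:der}
For every almost Courant-Dorfman algebra, $d$ is a derivation of $\C$.
\end{prop}

\begin{proof}
Let $m_\omega$ denote left multiplication by $\omega\in\C$. An
operator $D$ is a derivation exactly when
$\{D,m_\omega\}=m_{D\omega}$ for all $\omega$. We must therefore show
that $\Delta_\omega=\{d,m_\omega\}-m_{d\omega}$ vanishes. Since
$\iota_x$ and $D_x$ are derivations,
\begin{align*}
\{\iota_x,\{d,m_\omega\}\}
&=m_{D_x\omega}+(-1)^{|x|}\{d,m_{\iota_x\omega}\},\\
\{\iota_x,m_{d\omega}\}=m_{\iota_xd\omega}
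&=m_{D_x\omega}+(-1)^{|x|}m_{d\iota_x\omega}.
\end{align*}
Hence $\{\iota_x,\Delta_\omega\}=(-1)^{|x|}\Delta_{\iota_x\omega}$,
which is zero by induction on $\deg\omega$. As $\Delta_\omega$ has
positive degree, Lemma \ref{lem:van} gives $\Delta_\omega=0$.
\end{proof}

\begin{prop}\label{prop:square}
For every Courant-Dorfman algebra, the following hold on $\C$:
\[
\{L_a,L_b\}=L_{[a,b]},\qquad\{L_e,d\}=0,\qquad d^2=0.
\]
\end{prop}

\begin{proof}
We apply Lemma \ref{lem:van} three times. First, by \eqref{eq:Li} and
\eqref{eq:I3},
\[
\{\{L_a,L_b\},\iota_x\}=\iota_{a\cdot(b\cdot x)-b\cdot(a\cdot x)}
=\{L_{[a,b]},\iota_x\}.
\]
Thus $\{L_a,L_b\}-L_{[a,b]}$ commutes with contractions. It vanishes
on $\R$ by \eqref{eq:I3}, so it is zero.

Next, the Jacobi identity and \eqref{eq:Li} give
\[
\{\iota_x,\{L_e,d\}\}=\{L_e,D_x\}-D_{e\cdot x}.
\]
For $x=a$ the right side is $\{L_e,L_a\}-L_{[e,a]}=0$. For $x=f$ it is
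$\iota_{e\cdot\dl f}-\iota_{\dl(e\cdot f)}$, which vanishes by
\eqref{eq:I2}. Hence $\{L_e,d\}=0$.

Lastly, expanding the commutators shows that
\[
\{\iota_x,d^2\}=\{D_x,d\}.
\]
For $x=e$ the right side is $\{L_e,d\}=0$. For $x=f$ it is
$\{\iota_{\dl f},d\}=L_{\dl f}$, which vanishes by \eqref{eq:I1} and
\eqref{eq:L}. Hence $d^2=0$.
\end{proof}

For a strict morphism $s:\E\to\E'$ and $\omega\in\C(\E',\R)$, put
\[
(s^\vee\omega)(e_1,\dots,e_n;\ff)=\omega(se_1,\dots,se_n;\ff).
\]
We arrive at Roytenberg's theorem, now over any commutative ring
$\KK$.

\begin{thm}\label{thm:main}
For every Courant-Dorfman algebra $(\R,\E)$, the product
\eqref{eq:prod} and the operator \eqref{eq:d} make $\C(\E,\R)$ a
graded commutative differential graded algebra with $\C^0=\R$.
Together with $s\mapsto s^\vee$, this defines a contravariant functor
from Courant-Dorfman algebras over $\R$ and strict morphisms to
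differential graded algebras having $\R$ in degree zero and their
$\R$-linear morphisms.
\end{thm}

\begin{proof}
The first statement combines Propositions \ref{prop:alg},
\ref{prop:closed}, \ref{prop:der} and \ref{prop:square}. Let
$s:\E\to\E'$ be a strict morphism. Since $s$ is $\R$-linear and
preserves the pairing, $s^\vee\omega$ satisfies (C1)--(C3). The map
$s^\vee$ is the identity on $\R$, and it is multiplicative by
\eqref{eq:prod}. We have $s\dl=\dl'$, $s[a,b]=[sa,sb]'$ and
\[
\rho'(se)f=\met{se}{s\dl f}'=\rho(e)f,
\]
so the expressions \eqref{eq:d} for $ds^\vee\omega$ and
$s^\vee d\omega$ agree term by term. Finally,
$\mathrm{id}^\vee=\mathrm{id}$ and $(ts)^\vee=s^\vee t^\vee$ by
definition.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

\subsection{The role of the axioms}
Each of the first three axioms has one task in Proposition
\ref{prop:closed}. Axiom (1) makes $L_e$ preserve $\R$-linearity,
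axiom (2) makes $L_e$ preserve (C3), and axiom (3) makes $d$ preserve
(C3). The integrability conditions (4)--(6) enter only in Proposition
\ref{prop:square}, through \eqref{eq:I1}--\eqref{eq:I3}.

\subsection{Uniqueness of the differential}
By Lemma \ref{lem:van}, $d$ is the only operator of degree $1$ on $\C$
satisfying \eqref{eq:fd} and \eqref{eq:ed}. These two relations may
thus serve as its definition, with \eqref{eq:d} as their solution.

\subsection{A sign}
In \cite[\S4.6]{Roy}, the commutator $\{L_e,\iota_f\}$ is given with
the sign opposite to that in \eqref{eq:Li}. Our sign can be checked in
degree two, where $\{L_e,\iota_f\}\omega=\omega(\,;\rho(e)f)$. The
discrepancy does not affect the statement of the theorem.

\end{document}
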